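\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The biHecke monoid of an arbitrary set of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biHecke monoid of a finite Coxeter group $W$ is generated by the two
foldings along each simple hyperplane. Hivert, Schilling and Thi\'ery
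constructed its $|W|$ simple modules as the tops of translation modules,
and indexed the composition factors of the latter by cutting points. We
extend their theorem to the monoid generated by the two foldings along
each hyperplane of an \emph{arbitrary} set of reflections, together with
an arbitrary subgroup of $W$. Over $\CC$, we give a combinatorial rule
for all decomposition numbers, an explicit spanning set for the radical
of each translation module, and a formula for the dimension of each
simple module. Cutting points are replaced by \emph{cutting classes},
which are certain components of a digraph with at most $|W|^2$ vertices.
Triangularity for Bruhat order is replaced by a Markov chain argument.
\end{abstract}

\section{Introduction}

A comparator sorts the letters in two given positions of a word.
Comparators on adjacent positions, taken in both directions, generate
the biHecke monoid of the symmetric group. Hivert, Schilling and
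Thi\'ery~\cite{HST10,HST13} introduced this monoid for every finite
Coxeter group $W$, and proved the following.
\begin{enumerate}
\item It has $|W|$ simple modules $S_w$, and as many indecomposable
projective modules.
\item The module $S_w$ is the top of a combinatorial module $T_w$, the
translation module.
\item The composition factors of $T_w$ are indexed by the cutting points
of $w$. This determines $\dim S_w$.
\end{enumerate}
Their proofs rely on the preservation of left order and Bruhat order,
which fails in general once comparators act on nonadjacent positions.
In~\cite[Section~1.3]{HST13} they mention several variants, including
the monoid generated by the sorting operators and $W$, and leave their
representation theory open.

In this paper we extend all three statements to any set $R$ of
reflections, with any subgroup $G$ of $W$ added to the generators. In
type $A$, the comparators may thus sit on the edges of an arbitrary
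graph.

The analogues of the first two statements
(Proposition~\ref{prop.tops}) follow from Green's relations and the
Clifford--Munn--Ponizovski\u{\i} theorem~\cite{GMS}. General theory,
however, gives the dimension of a simple module only as the rank of a
sandwich matrix. Finding that rank is a separate problem for each family
of monoids; see for instance the work of Bouc and Th\'evenaz~\cite{BT}
on the monoid of relations. Our main result, Theorem~\ref{thm.main},
solves it over $\CC$ for all $R$ and $G$ at once. It describes the
composition factors and the radical of every translation module by data
that can be computed in $W$, without enumerating the monoid.

\subsection{Reflection groups and foldings}

Let $W$ be a finite reflection group, acting on the right on a Euclidean
space $V$, and let $\Phi$ be its set of unit roots; see~\cite{Hum}. We
write $s_\alpha$ for the reflection along $\alpha$, and $\sgn$ for the
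determinant. Maps are composed from left to right, and modules are right
modules.

A \emph{cone} is a nonempty convex union of closed chambers. The
\emph{walls} of a cone $C$ are the roots which are inward normals of its
facets. For $\alpha\in\Phi$, set
\[
\sigma_\alpha(C):=
\begin{cases}
1&\text{if $\langle y,\alpha\rangle\ge0$ for all $y\in C$,}\\
-1&\text{if $\langle y,\alpha\rangle\le0$ for all $y\in C$,}\\
0&\text{otherwise.}
\end{cases}
\]
In the last case we say that $\alpha$ \emph{cuts} $C$. Note that
$\sigma_\alpha(Cg)=\sigma_{\alpha g^{-1}}(C)$ for $g\in W$.

The \emph{folding} $\pi_\alpha:V\to V$ fixes $y$ if
$\langle y,\alpha\rangle\ge0$, and sends it to $ys_\alpha$ otherwise. We
have $\pi_\alpha^2=\pi_{-\alpha}\pi_\alpha=\pi_\alpha$.

\subsection{The biHecke monoid of a set of reflections}

\begin{definition}
Let $R$ be a set of reflections of $W$, and $G$ a subgroup of $W$. Put
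$\Psi:=\{\alpha\in\Phi\mid s_\alpha\in R\}$, and define the monoid of
maps
\[
M:=M(R,G):=\langle\,\pi_\alpha\ (\alpha\in\Psi),\ G\,\rangle .
\]
\end{definition}

Each element of $M$ is $1$-Lipschitz and agrees on each chamber with an
element of $W$. In particular $M$ is finite.

Let $S$ be the set of simple reflections. Then $M(S,1)$ is the biHecke
monoid $\langle\pi_i,\opi_i\rangle$, and $M(S,W)$ is the variant
$\langle\pi_i,s_i\rangle$. For a Weyl group, adding to $S$ the
reflection along the highest root gives the affine version
$\langle\pi_0,\dots,\pi_n,\opi_0,\dots,\opi_n\rangle$.

\subsection{Outline}

Section~\ref{sec.cutting} introduces retracts and cutting classes, which
play the roles of weak order intervals and cutting points.
Section~\ref{sec.monoid} relates retracts to the idempotents of $M$. In
Section~\ref{sec.translation} we classify the simple modules, and build
a projector which detects them in the translation modules. The main
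theorem is proved in Section~\ref{sec.main}.

\section{Retracts and cutting classes}\label{sec.cutting}

This section is purely combinatorial. We define toggles and retracts in
Section~\ref{ss.toggles}, twin walls in Section~\ref{ss.twins}, and
cutting classes in Section~\ref{ss.classes}. Section~\ref{ss.folds}
contains the two lemmas on which the main theorem rests.

\subsection{Toggles and retracts}\label{ss.toggles}

Fix a cone $C$. Each \emph{letter} $a\in\Psi\cup G$ defines a
permutation $g\mapsto g*a$ of $W$, called a \emph{toggle}. For $k\in G$
and $\alpha\in\Psi$,
\[
g*k:=gk,\qquad
g*\alpha:=\begin{cases}
g&\text{if $\alpha$ cuts $Cg$,}\\
gs_\alpha&\text{otherwise.}
\end{cases}
\]
Let $\Gamma_C$ be the orbit of $1$ under the toggles. Define
\begin{align*}
E(C)&:=\{\alpha g^{-1}\mid \alpha\in\Psi,\ g\in\Gamma_C\},\\
E^\circ(C)&:=\{\delta\in E(C)\mid \sigma_\delta(C)\ne0\},\\
H_C&:=\{g\in\Gamma_C\mid Cg=C\}.
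\end{align*}
Left multiplication by an element stabilizing $C$ commutes with the
toggles. Hence $H_C$ is a group, acting freely on the left on
$\Gamma_C$.

\begin{definition}
A cone $C$ is a \emph{retract} if all its walls lie in $E(C)$. We write
$C\sim D$ if $D=Cg$ for some $g\in\Gamma_C$.
\end{definition}

Since $\Gamma_{Cg}=g^{-1}\Gamma_C$ for $g\in\Gamma_C$, this is an
equivalence relation, and a cone equivalent to a retract is a retract.

\begin{example}\label{ex.typeA}
In type $A$ with $G=1$, the set $R$ is a graph on $\{1,\dots,n\}$, and a
cone is a partial order on $n$ tokens, token $i$ being initially on
vertex $i$. A toggle exchanges the two tokens on an edge if they are
comparable. Thus $\Gamma_C$ is a component of a friends-and-strangers
graph in the sense of Defant and Kravitz~\cite{DK}. The cone is a
retract if the two tokens of each cover relation can be brought onto a
common edge.
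\end{example}

\subsection{Twin walls}\label{ss.twins}

Let $C$ be a retract. It is a region of the hyperplane arrangement
defined by $E^\circ(C)$.

\begin{definition}
A root $\delta\in E^\circ(C)$, or its reflection, is \emph{free} if
$s_\delta$ stabilizes both $E(C)$ and $E^\circ(C)$. A free wall of $C$
is a \emph{twin wall}. We denote by $U_C$ the group generated by the
reflections along the twin walls.
\end{definition}

\begin{lemma}\label{lem.twins}\mbox{}
\begin{enumerate}
\item In the group generated by the free reflections, only the identity
stabilizes $C$.
\item If $\delta$ is a twin wall, then $s_\delta\Gamma_C=\Gamma_C$, and
$\sigma_\beta(Cs_\delta)=\sigma_\beta(C)$ for all
$\beta\in E(C)\setminus\{\pm\delta\}$.
\item Let $r$ be a free reflection. If every root of $E^\circ(C)$
separating $C$ from $Cr$ is free, then $r\in U_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The free reflections permute the free roots, so these form the root
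system of the group in question. None of them cuts $C$, so $C$ lies in a
single chamber of that group.

(2) Since $s_\delta$ stabilizes $E(C)$ and $E^\circ(C)$, we have
$(s_\delta g)*a=s_\delta(g*a)$ for all $g\in\Gamma_C$ and all letters
$a$. So $s_\delta\Gamma_C$ is a toggle orbit. Write
$\delta=\alpha g^{-1}$ with $\alpha\in\Psi$ and $g\in\Gamma_C$. Then
$s_\delta g=g*\alpha$, so this orbit is $\Gamma_C$. The cones $C$ and
$Cs_\delta$ are adjacent regions of the arrangement $E^\circ(C)$, and
the other roots of $E(C)$ cut both. This gives the claim on signs.

(3) Take a minimal gallery from $C$ to $Cr$ in the arrangement
$E^\circ(C)$. It crosses only hyperplanes of free roots. Suppose that it
leaves a region $Cu$, with $u\in U_C$, through the wall $\delta u$. Then
$\delta$ is a twin wall of $C$, and the next region is $Cs_\delta u$. By
induction $Cr=Cu$ for some $u\in U_C$, and $r=u$ by (1).
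\end{proof}

\subsection{Cutting classes}\label{ss.classes}

Let $C$ and $D$ be retracts. For $x=(h,g)\in\Gamma_D\times\Gamma_C$ and
$\alpha\in\Psi$, write
\[
d_\alpha(x):=\sigma_\alpha(Dh),\qquad c_\alpha(x):=\sigma_\alpha(Cg).
\]
We make $\Gamma_D\times\Gamma_C$ into a digraph with two kinds of
arrows:
\begin{itemize}
\item a \emph{toggle} $x\to x*a:=(h*a,\,g*a)$ for each letter $a$, where
$h*a$ is computed for $D$ and $g*a$ for $C$;
\item a \emph{fold} $x\to(h,gs_\gamma)$ \emph{along} $\gamma\in\Psi$,
whenever $d_\gamma(x)=1$ and $c_\gamma(x)=-1$.
\end{itemize}
A \emph{terminal class} is a strongly connected component that no arrow
leaves. For a word $\ww$ in the letters, $x*\ww$ denotes the result of
the successive toggles. Write $x\approx x'$ if $x$ and $x'$ have the
same first coordinate and, for all words $\ww$ and all $\beta\in\Psi$,
\[
d_\beta(x*\ww)=0\quad\Longrightarrow\quad
c_\beta(x*\ww)=c_\beta(x'*\ww).
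\]
This equivalence relation is preserved by the toggles. It can be
computed by partition refinement, as for the states of an automaton.

\begin{definition}\label{def.cutting}
A \emph{cutting class} of $(C,D)$ is a terminal class $\Omega$ such
that:
\begin{itemize}
\item[(C1)] $d_\alpha(x)\ne0$ implies $c_\alpha(x)\ne0$, for all
$x\in\Omega$ and $\alpha\in\Psi$;
\item[(C2)] every directed cycle in $\Omega$ has an even number of
folds;
\item[(C3)] $x\approx x'$ for every fold $x\to x'$ in $\Omega$.
\end{itemize}
\end{definition}

The cutting classes without folds are simply the toggle orbits on which
\begin{equation}\label{eq.nofold}
d_\alpha(x)\neq0\quad\Longrightarrow\quad c_\alpha(x)=d_\alpha(x).
\end{equation}

Let $\Omega$ be a terminal class satisfying (C1) and (C2). Choose a base
point in $\Omega$, and set
\[
\varepsilon(h,g):=(-1)^{\nu}\sgn(h)\sgn(g),
\]
where $\nu$ is the number of folds on a path from the base point to
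$(h,g)$. By (C2) this is well defined. The function $\varepsilon$
changes sign along the toggles $x\to x*\alpha$ with
$d_\alpha(x)=0\ne c_\alpha(x)$, and is constant along all other arrows.
These properties determine it up to a global sign.

Let $Z(C,D)\subseteq\CC[\Gamma_D\times\Gamma_C]$ be the space with basis
\[
z_\Omega:=\sum_{x\in\Omega}\varepsilon(x)\,x,
\qquad\text{$\Omega$ a cutting class of $(C,D)$.}
\]
It is an $(H_C,H_D)$-bimodule for $k\,(h,g)\,l:=(l^{-1}h,kg)$. Both
groups permute the basis up to sign.

\begin{example}\label{ex.wheel}
Let $W=\mathfrak S_6$ and $G=1$. Let $R$ be the $4$-cycle $1234$ with
the two pendant edges $15$ and $36$. Consider the cones
\begin{align*}
C&:\quad y_2\le y_1,y_3,y_4,& y_6&\le y_1\le y_5,\\
D&:\quad y_2\le y_1,y_3,y_4,y_5,& y_6&\le y_1 .
\end{align*}
By going around the cycle, token $2$ meets tokens $1,3,4,5$ and brings
token $1$ next to token $6$. Tokens $1$ and $5$ are adjacent at the
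start. So $C$ and $D$ are retracts.

In $D$, each of the tokens $5$ and $6$ is comparable with only one other
token. Hence they stay on the edges $15$ and $36$ respectively, and
never meet. With $s=(1\,5)$, it follows that the pairs $(h,h)$ and
$(h,sh)$, for $h\in\Gamma_D$, form a toggle orbit
satisfying~\eqref{eq.nofold}. This is a cutting class.

Every $W$-translate of $C$ inside $D$ satisfies
$y_6\le\max(y_3,y_4,y_5)$, so $D$ is not a union of such translates.
Cutting classes are therefore more general than the tilings by blocks
of~\cite{HST10}.
\end{example}

\subsection{Folds in a terminal class}\label{ss.folds}

\begin{lemma}\label{lem.foldtwin}
If $(h,g)\to(h,g')$ is a fold in a cutting class, then $g'\in U_Cg$.
\end{lemma}

\begin{proof}
Let the fold be along $\gamma$, so that $g'=rg$ with
$r=s_{\gamma g^{-1}}$. Apply the same word to both ends. By (C1) and
(C3), at each stage a root of $\Psi$ cuts either both translates of $C$
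or neither. So the two results always have the form $(h_1,g_1)$ and
$(h_1,rg_1)$. As $g_1$ runs through all of $\Gamma_C$, we get
$r\Gamma_C=\Gamma_C$, and $r$ stabilizes $E(C)$ and $E^\circ(C)$. Thus
the root $\gamma g^{-1}$ of any fold in the class is free.

Now let $\delta\in E^\circ(C)$ separate $C$ from $Cr$. Write
$\delta=\alpha g_1^{-1}$, with $\alpha\in\Psi$ and $(h_1,g_1)$ as above.
Then $c_\alpha$ takes opposite nonzero values at $(h_1,g_1)$ and
$(h_1,rg_1)$. By (C3), $\alpha$ does not cut $Dh_1$. One of these two
vertices is therefore the source of a fold along $\pm\alpha$. By the
first paragraph, $\delta$ or $\delta r$ is free, and hence both are. We
conclude by Lemma~\ref{lem.twins}(3).
\end{proof}

The next lemma says that the shortest violations of (C3) cannot cancel
each other.

\begin{lemma}\label{lem.monotone}
Let $\Omega$ be a terminal class satisfying (C1) but not (C3). There
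exist $h\in\Gamma_D$, a word $\ww$, and $\gamma,\beta\in\Psi$, with
$\beta$ cutting $D(h*\ww)$, having the following property. As $x\to x'$
runs through the folds along $\gamma$ in $\Omega$ with first coordinate
$h$, the numbers
\begin{equation}\label{eq.diff}
c_\beta(x'*\ww)-c_\beta(x*\ww)
\end{equation}
are not all zero, and the nonzero ones have the same sign.
\end{lemma}

\begin{proof}
Since (C3) fails, there are $h,\ww,\gamma,\beta$ for which some
number~\eqref{eq.diff} is nonzero. Choose them with
$\ww=a_1\cdots a_k$ as short as possible.

Let $x=(h,g)\to x'=(h,gs_\gamma)$ be any fold for which~\eqref{eq.diff}
is nonzero. Consider a step $j$ at which $a_j$ is a root. If $a_j$ does
not cut the current translate of $D$, then by (C1) it reflects both
translates of $C$. If it does, then by minimality it has the same sign
on both translates of $C$. This sign is not $0$, since otherwise the
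letter $a_j$ could be deleted. So in all cases both translates are
reflected.

Hence $\ww$ multiplies $g$ and $gs_\gamma$ on the right by the same
element $w$, namely the product of its letters with each root replaced
by its reflection. This element does not depend on $x$. With
$\beta':=\beta w^{-1}$, the number~\eqref{eq.diff} equals
$\sigma_{\beta'}(Cgs_\gamma)-\sigma_{\beta'}(Cg)$. For $y\in Cg$ we have
$\langle y,\gamma\rangle\le0$ and
\[
\langle ys_\gamma,\beta'\rangle-\langle y,\beta'\rangle
=-2\langle y,\gamma\rangle\langle\gamma,\beta'\rangle .
\]
So~\eqref{eq.diff} has the sign of $\langle\gamma,\beta'\rangle$, which
does not depend on $x$.
\end{proof}

\section{The combinatorics of $M$}\label{sec.monoid}

In this section we identify the idempotents of $M$ up to conjugacy,
together with their $\mathcal R$-classes.

Let $C$ be a cone, and apply to it, one generator at a time, a word
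representing $f\in M$. If some folding cuts the current cone, then $f$
is not injective on $C$. Otherwise $f$ agrees on $C$ with an element of
$\Gamma_C$, and every element of $\Gamma_C$ arises in this way. We use
this dichotomy throughout.

\begin{proposition}\label{prop.images}
The images of the idempotents of $M$ are exactly the retracts.
\end{proposition}

\begin{proof}
The image of an idempotent is a union of chambers. It is also the fixed
set of a $1$-Lipschitz map of a Euclidean space, so it is convex.

Suppose that $f\in M$ fixes a cone $C$ pointwise. A word for $f$ defines
a closed walk in $\Gamma_C$. Let $A\subseteq C$ and
$As_\delta\not\subseteq C$ be adjacent chambers. They are moved together
until the walk applies, at some $g$, a folding $\pi_\alpha$ with
$\alpha g^{-1}=\pm\delta$; they are then identified. If this never
happens, $f$ fixes $As_\delta$.

Consequently, all walls of the image $C$ of an idempotent lie in $E(C)$.
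Conversely, if $C$ is a retract, choose a closed walk containing such a
step for every wall. The resulting $f$ maps every chamber adjacent to
$C$ into $C$. The image of its idempotent power is a cone containing $C$
but no adjacent chamber, so it equals $C$.
\end{proof}

For each retract $C$, fix an idempotent $e_C$ with image $C$. For
$g\in\Gamma_C$, the map $e_Cg$ belongs to $M$.

\begin{proposition}\label{prop.green}
Two idempotents with images $C$ and $D$ are $\mathcal J$-equivalent if
and only if $C\sim D$. The $\mathcal R$-class of $e_C$ is $e_C\Gamma_C$,
and the maximal subgroup at $e_C$ is $e_CH_C\cong H_C$.
\end{proposition}

\begin{proof}
In a finite monoid, idempotents $e,e'$ are $\mathcal J$-equivalent if
and only if $e=ff'$ and $e'=f'f$ for some $f\in eMe'$ and $f'\in e'Me$.
Such an $f$ maps $C$ bijectively onto $D$, so $C\sim D$. Conversely, if
$D=Cg$ with $g\in\Gamma_C$, take $f=eg$ and $f'=e'g^{-1}$.

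An element $e_Cf$ which is $\mathcal R$-equivalent to $e_C$ is injective
on $C$, so it equals $e_Cg$ with $g\in\Gamma_C$. Conversely, $e_Cg$ is
$\mathcal R$-equivalent to $e_C$ because $g^{-1}\in\Gamma_{Cg}$. It lies
in $e_CMe_C$ exactly when $Cg=C$.
\end{proof}

\section{Translation modules}\label{sec.translation}

We first realize the simple modules as tops of translation modules. We
then fix a retract $D$, and construct an operator which picks out the
composition factors attached to $D$.

\subsection{Translation modules and their tops}

Let $\K$ be a field and $C$ a retract. The \emph{translation module}
$T_C$ has basis $\Gamma_C$. The group $G$ acts by right multiplication,
and
\[
g.\pi_\alpha:=\begin{cases}
g&\text{if $\sigma_\alpha(Cg)=1$,}\\
gs_\alpha&\text{if $\sigma_\alpha(Cg)=-1$,}\\
0&\text{if $\sigma_\alpha(Cg)=0$.}
\end{cases}
\]
By Proposition~\ref{prop.green}, this is the module afforded by the
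$\mathcal R$-class of $e_C$. For a simple $\K H_C$-module $\rho$, put
$T(C,\rho):=\rho\otimes_{\K H_C}T_C$.

\begin{proposition}\label{prop.tops}
The module $T(C,\rho)$ has a unique maximal submodule, namely
$\{v\mid vMe_C=0\}$. Its top $S(C,\rho)$ satisfies
$S(C,\rho)e_C\cong\rho$. As $C$ runs through the retracts up to $\sim$,
and $\rho$ through the simple $\K H_C$-modules, the $S(C,\rho)$ form a
complete irredundant list of the simple $\K M$-modules.
\end{proposition}

\begin{proof}
The Clifford--Munn--Ponizovski\u{\i} theorem~\cite{GMS} is this
statement for an arbitrary finite monoid, with one idempotent from each
regular $\mathcal J$-class, its maximal subgroup, and its
$\mathcal R$-class. Propositions~\ref{prop.images} and~\ref{prop.green}
identify these data.
\end{proof}

The same pairs $(C,\rho)$ index the indecomposable projective modules,
and $T(C,\rho)$ is a quotient of the projective cover of $S(C,\rho)$.

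From now on $\K=\CC$. Then
$T_C\cong\bigoplus_\rho T(C,\rho)^{\oplus\dim\rho}$, so $\rad T_C$ is the
largest submodule annihilated by $e_C$. Furthermore,
\begin{equation}\label{eq.hom}
\Hom_M(T_D,S(D,\rho))\cong\rho,\qquad
\Hom_M(T_D,S(C,\rho))=0\quad\text{if $C\not\sim D$,}
\end{equation}
where the first isomorphism is one of $H_D$-modules.

\begin{lemma}\label{lem.reduced}
The vectors $g-s_\delta g$, for $g\in\Gamma_C$ and $\delta$ a twin wall,
span a submodule of $\rad T_C$.
\end{lemma}

\begin{proof}
The span is stable under $G$. If $\alpha g^{-1}=\pm\delta$, then
$\pi_\alpha$ kills $g-s_\delta g$. Otherwise $\pi_\alpha$ treats both
terms alike, by Lemma~\ref{lem.twins}(2). So the span is a submodule
$N$. We have $Ne_C\subseteq N\cap T_Ce_C=N\cap\CC H_C$. By
Lemma~\ref{lem.twins}(1), the elements of $H_C$ lie in distinct cosets
of $U_C$, so this intersection is zero.
\end{proof}

We denote the quotient by $T'_C$. Its basis is
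$U_C\backslash\Gamma_C$, and every $S(C,\rho)$ is a quotient of $T'_C$.

\subsection{Operators attached to a retract}

Fix a retract $D$ for the rest of this section. Following the expression
of a reflection through its two foldings in~\cite{HT,HST10}, put
$t_\alpha:=\pi_\alpha+\pi_{-\alpha}-1$. In $T_C$, it sends $g$ to $-g$
if $\alpha$ cuts $Cg$, and to $gs_\alpha$ otherwise.

For an $M$-module $Y$, let $\widehat Y:=\CC\Gamma_D\otimes_\CC Y$. We
define the following operators on $\widehat Y$:
\begin{align*}
(h\otimes v)\tau_k&:=hk\otimes vk,\\
(h\otimes v)\tau_\alpha&:=\begin{cases}
-h\otimes vt_\alpha&\text{if $\alpha$ cuts $Dh$,}\\
hs_\alpha\otimes vt_\alpha&\text{otherwise,}\end{cases}\\
(h\otimes v)\varphi_{h_0,\gamma}&:=\begin{cases}
h\otimes v\pi_\gamma&\text{if $h=h_0$,}\\
h\otimes v&\text{otherwise,}\end{cases}\\
(h\otimes v)\eta_\alpha&:=\begin{cases}
h\otimes v(\pi_\alpha-\pi_{-\alpha})&\text{if $\alpha$ cuts $Dh$,}\\
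0&\text{otherwise.}\end{cases}
\end{align*}
Here $k\in G$, $\alpha\in\Psi$, and $(h_0,\gamma)$ runs through the
pairs in $\Gamma_D\times\Psi$ with $\sigma_\gamma(Dh_0)=1$.

Let $\A$ be the free algebra on these symbols. Then
$Y\mapsto\widehat Y$ is an exact functor to $\A$-modules. Let
$\chi:\A\to\CC$ be the algebra morphism sending each $\tau$ and each
$\varphi$ to $1$, and each $\eta$ to $0$.

\begin{lemma}\label{lem.hom}
For a linear map $f:T_D\to Y$, set
$\widehat f:=\sum_{h\in\Gamma_D}h\otimes f(h)$. The following are
equivalent:
\begin{enumerate}
\item $f$ is a morphism of $M$-modules;
\item $\widehat fb=\chi(b)\widehat f$ for all $b\in\A$;
\item $\widehat f$ is fixed by all the $\tau$ and $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) follow from the
definitions. Assume (3). The $\tau_k$ show that $f$ commutes with $G$.
Let $\alpha\in\Psi$ and $h\in\Gamma_D$.

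If $\sigma_\alpha(Dh)=1$, then $\varphi_{h,\alpha}$ gives
$f(h)\pi_\alpha=f(h)$. If $\sigma_\alpha(Dh)=-1$, then
$f(h)\pi_{-\alpha}=f(h)$, so
$f(h)\pi_\alpha=f(h)t_\alpha=f(hs_\alpha)$. If $\sigma_\alpha(Dh)=0$,
then $\tau_\alpha$ gives $f(h)(\pi_\alpha+\pi_{-\alpha})=0$, and
multiplying by $\pi_\alpha$ yields $f(h)\pi_\alpha=0$.
\end{proof}

\subsection{A Markov chain}

Let $C$ be any retract, and identify $\widehat T_C$ with
$\CC[\Gamma_D\times\Gamma_C]$. Then $x\tau_a=\pm\,x*a$, with a minus
sign exactly when $a$ is a root and just one of $c_a(x)$, $d_a(x)$
vanishes. An operator $\varphi$ fixes $x$, moves it along a fold, or
kills it. Some $\varphi$ kills $x$ exactly when (C1) fails at $x$.

Let $P\in\A$ be the average of all the $\tau$ and $\varphi$. Averaging
the same operators with their signs removed gives a substochastic matrix
$p$, whose transitions are the arrows of our digraph, together with
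loops. A terminal class $\Omega$ satisfying (C1) carries a unique
stationary probability distribution $m_\Omega$ for $p$, positive on
$\Omega$. Every stationary measure is a combination of these.

If $\Omega$ also satisfies (C2), we put
\[
\bar x:=\varepsilon(x)\,x\quad(x\in\Omega),\qquad
\mu_\Omega:=\sum_{x\in\Omega}m_\Omega(x)\,\bar x .
\]
The space $\CC\Omega$ is then an $\A$-submodule. On the basis $\bar x$,
the $\tau$ and $\varphi$ act without signs, and
\begin{equation}\label{eq.eta}
\bar x\,\eta_\beta=c_\beta(x)\,\bigl(\bar x+\overline{x*\beta}\bigr)
\qquad\text{if $d_\beta(x)=0$.}
\end{equation}
Let $\lambda$ be the linear form on $\CC\Omega$ with
$\lambda(\bar x)=1$ for all $x$. It is invariant under the $\tau$ and
$\varphi$, and $\lambda(\mu_\Omega)=1$.

\begin{lemma}\label{lem.fixed}
The generalized $1$-eigenspace of $P$ on $\widehat T_C$ consists of
fixed vectors. It has basis the $\mu_\Omega$, for $\Omega$ a terminal
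class satisfying (C1) and (C2).
\end{lemma}

\begin{proof}
The first claim holds because $P$ does not increase the $\ell^1$-norm.
The $\mu_\Omega$ are fixed and have disjoint supports.

Let $vP=v$. Then $|v|\le|v|p$ coordinatewise, and summing over all
coordinates forces equality. So $|v|$ is stationary, and the support of
$v$ is a union of terminal classes satisfying (C1).

Let $\Omega$ be one of them. By equality in the triangle inequality, the
phase $v(x)/|v(x)|$ is multiplied along each arrow by the sign of the
corresponding operator. Its product with $\sgn(h)\sgn(g)$ is thus
constant along toggles and changes sign along folds. Hence (C2) holds,
and the restriction of $v$ to $\Omega$ is a multiple of $\mu_\Omega$.
\end{proof}

\begin{lemma}\label{lem.character}
Let $\Omega$ be a terminal class satisfying (C1) and (C2). It is a
cutting class if and only if $\lambda(\mu_\Omega b)=\chi(b)$ for all
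$b\in\A$.
\end{lemma}

\begin{proof}
Assume (C3). The map $\bar x\mapsto[x]$ makes $\CC[\Omega/{\approx}]$ a
quotient $\A$-module of $\CC\Omega$, through which $\lambda$ factors. On
it, the $\varphi$ act trivially, the $\tau$ generate a transitive
permutation group, and the $\eta$ act by~\eqref{eq.eta}. The image of
$\mu_\Omega$ is fixed by $P$, so it is a multiple of the sum of all
classes. This sum is fixed by each $\tau$. It is killed by each
$\eta_\beta$, because $c_\beta(x*\beta)=-c_\beta(x)$. Hence $\A$ acts on
it by $\chi$, and $\lambda(\mu_\Omega b)=\chi(b)$.

If (C3) fails, take $h,\gamma,\beta$ and $\ww=a_1\cdots a_k$ from
Lemma~\ref{lem.monotone}, and let
\[
b:=(\varphi_{h,\gamma}-1)\,\tau_{a_1}\cdots\tau_{a_k}\,\eta_\beta .
\]
Then $\chi(b)=0$. On the other hand, summing over the folds $x\to x'$ of
that lemma,
\[
\lambda(\mu_\Omega b)=2\sum_{x\to x'}m_\Omega(x)
\bigl(c_\beta(x'*\ww)-c_\beta(x*\ww)\bigr)\ne0. \qedhere
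\]
\end{proof}

\begin{proposition}\label{prop.projector}
There exists $\vartheta\in\A$, with $\chi(\vartheta)=1$, which for every
retract $C$ acts on $\widehat T_C$ as a projector onto
\[
\operatorname{span}\{\mu_\Omega\mid
\Omega\text{ is a cutting class of }(C,D)\}.
\]
This space is stable under $H_C$ and $H_D$, and is isomorphic to
$Z(C,D)$ as a bimodule.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.fixed}, some polynomial $\Pi$ in $P$, with
$\chi(\Pi)=1$, projects $\bigoplus_C\widehat T_C$ onto the fixed space
of $P$. The fixed space of $P$ in $\CC\Omega$ is the line spanned by
$\mu_\Omega$, and $\lambda$ is invariant under $\Pi$. Therefore
\[
\mu_\Omega\,b\,\Pi=\lambda(\mu_\Omega b)\,\mu_\Omega
\qquad\text{for all $b\in\A$.}
\]
For each $C$, and each terminal class $\Omega$ satisfying (C1) and (C2)
but not (C3), Lemma~\ref{lem.character} provides $b_\Omega$ with
$\chi(b_\Omega)=0$ and $\lambda(\mu_\Omega b_\Omega)=1$. Put
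\[
\vartheta:=\Pi\prod_\Omega(1-b_\Omega\Pi),
\]
the product being taken in any order. The factors act diagonally on the
basis of Lemma~\ref{lem.fixed}. The factor indexed by $\Omega$ kills
$\mu_\Omega$ and fixes the vectors of all cutting classes. This proves
the first claim.

The groups $H_C$ and $H_D$ preserve the digraph and the matrix $p$, so
$z_\Omega\mapsto\mu_\Omega$ is equivariant.
\end{proof}

\subsection{Alternating sums}

For a toggle orbit $\OO\subseteq\Gamma_D\times\Gamma_C$ and
$h\in\Gamma_D$, define
\[
a_{\OO,h}:=\sum_{g\,:\,(h,g)\in\OO}\sgn(g)\,g\ \in\ T_C .
\]

\begin{proposition}\label{prop.alternating}
Let $\OO$ be a toggle orbit contained in a cutting class $\Omega$ of
$(C,D)$. Then $h\mapsto\sgn(h)\,a_{\OO,h}$ induces a morphism of
$M$-modules $f_\OO:T_D\to T'_C$. The image of $\mu_\Omega$ in
$\widehat{T'_C}$ is $\pm|\OO|^{-1}\widehat{f_\OO}$.
\end{proposition}

\begin{proof}
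We compute in $\widehat{T'_C}$. By Lemma~\ref{lem.foldtwin}, the vectors
$\bar x$ at the two ends of a fold of $\Omega$ are equal there. So the
$\varphi$ fix $\mu_\Omega$, and hence so does the average of the $\tau$.
The $\tau$ are signed permutations of the basis $h\otimes U_Cg$, and a
vector fixed by an average of unitary operators is fixed by each of
them.

Let $Q$ be the average over the finite group generated by the $\tau$.
The vector $\bar xQ$ is unchanged along toggles and along folds, so it
does not depend on $x\in\Omega$. Taking $x\in\OO$, we get
\[
\mu_\Omega=\mu_\Omega Q=\bar xQ=|\OO|^{-1}\sum_{x'\in\OO}\bar x'.
\]
On $\OO$ we have $\varepsilon(h,g)=\pm\sgn(h)\sgn(g)$ with a constant
sign, so the last sum is $\pm\widehat{f_\OO}$. By Lemma~\ref{lem.hom},
$f_\OO$ is a morphism.
\end{proof}

\section{The representation theory of $M(R,G)$}\label{sec.main}

\begin{theorem}\label{thm.main}
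Let $R$ be any set of reflections of a finite Coxeter group $W$, and let
$G$ be any subgroup of $W$. The simple $\CC M(R,G)$-modules are the tops
$S(C,\rho)$ of the modules $T(C,\rho)$, for $C$ a retract up to $\sim$
and $\rho$ a simple $\CC H_C$-module. Moreover:
\begin{enumerate}
\item The multiplicity $[T(C,\rho):S(D,\rho')]$ equals the multiplicity
$z(C,\rho;D,\rho')$ of $\rho'$ in $\rho\otimes_{\CC H_C}Z(C,D)$. If
$H_C$ and $H_D$ are trivial, this is the number of cutting classes of
$(C,D)$.
\item The radical of $T_C$ is spanned by
\begin{itemize}
\item the differences $g-s_\delta g$, for $g\in\Gamma_C$ and $\delta$ a
twin wall;
\item the alternating sums $a_{\OO,h}$, for $D\not\sim C$ a retract,
$\OO$ a toggle orbit in a cutting class of $(C,D)$, and $h\in\Gamma_D$.
\end{itemize}
\item The dimensions of the simple modules are given by the
unitriangular system
\[
\dim S(C,\rho)=\frac{|\Gamma_C|}{|H_C|}\dim\rho
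-\sum_{D,\rho'}z(C,\rho;D,\rho')\,\dim S(D,\rho'),
\]
where $D$ runs, up to $\sim$, through the retracts with more chambers
than~$C$.
\end{enumerate}
\end{theorem}

\begin{proof}
The classification is Proposition~\ref{prop.tops}.

(1) Fix $D$, and take $\vartheta$ from Proposition~\ref{prop.projector}.
It is idempotent on each $\widehat T_C$, so
$Y\mapsto\widehat Y\vartheta$ is exact on the subquotients of the
translation modules. For a submodule $Y$ of $T_C$, we have
$\widehat Y\vartheta=\widehat Y\cap\widehat T_C\vartheta$. This space is
stable under $H_D$, acting on the first tensor factor. Our exact functor
therefore takes values in $H_D$-modules.

Let $L$ be a simple module. It is a quotient of $T'_{C'}$ for some
retract $C'$. By Propositions~\ref{prop.projector}
and~\ref{prop.alternating}, $\widehat L\vartheta$ is spanned by vectors
$\widehat f$ with $f\in\Hom_M(T_D,L)$. Conversely, every such
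$\widehat f$ is fixed by $\vartheta$, by Lemma~\ref{lem.hom}. Hence
\[
\widehat L\vartheta\cong\Hom_M(T_D,L)
\]
as $H_D$-modules. By~\eqref{eq.hom} and exactness, for every subquotient
$Y$ of $T_C$,
\begin{equation}\label{eq.mult}
\widehat Y\vartheta\ \cong\
\bigoplus_{\rho'}\rho'^{\,\oplus[Y:S(D,\rho')]}.
\end{equation}
For the direct summand $Y=T(C,\rho)$, the left-hand side is
$\rho\otimes_{\CC H_C}Z(C,D)$, by Proposition~\ref{prop.projector}.

(2) Let $N$ be the span of the listed vectors. It is the preimage in
$T_C$ of the sum of the images of the morphisms $f_\OO:T_D\to T'_C$ with
$D\not\sim C$. So $N$ is a submodule, and $N\subseteq\rad T_C$ by
Lemma~\ref{lem.reduced} and~\eqref{eq.hom}.

Let $Y:=T_C/N$ and $D\not\sim C$. By
Proposition~\ref{prop.alternating}, the vectors $\mu_\Omega$ of all
cutting classes of $(C,D)$ vanish in $\widehat Y$. Thus
$\widehat Y\vartheta=0$. By~\eqref{eq.mult}, every composition factor of
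$Y$ has the form $S(C,\rho)$, and so is not annihilated by $e_C$. As
$e_C$ annihilates $\rad T_C$, we get $\rad T_C=N$.

(3) The group $H_C$ acts freely on $\Gamma_C$, so the first term is
$\dim T(C,\rho)$. Let $S(D,\rho')$ be a composition factor of
$\rad T(C,\rho)$. It is annihilated by $e_C$, so $D\not\sim C$. Also
$T_Ce_D\ne0$, so $Cg\subseteq D$ for some $g\in\Gamma_C$, and the
inclusion is strict. The formula now follows from (1).
\end{proof}

\begin{corollary}\label{cor.dim}
Suppose that $M(R,G)$ is aperiodic, and let $z(C,D)$ be the number of
cutting classes of $(C,D)$. The simple module attached to $C$ has
dimension
\[
\sum_{C=C_0,C_1,\dots,C_k}(-1)^k\,
z(C_0,C_1)\cdots z(C_{k-1},C_k)\,|\Gamma_{C_k}|,
\]
the sum being over the sequences of retracts, up to $\sim$, with
strictly increasing numbers of chambers.
\end{corollary}

\begin{proof}
All the groups $H_C$ are trivial. Iterate Theorem~\ref{thm.main}(3).
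\end{proof}

\begin{corollary}
If $C$ has no twin wall, the cutting classes of $(C,D)$ are exactly the
toggle orbits satisfying~\eqref{eq.nofold}. Their alternating sums, for
$D\not\sim C$, span $\rad T_C$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem.foldtwin}, a cutting class contains no fold. Apply
Theorem~\ref{thm.main}(2).
\end{proof}

\begin{example}
Take $R=S$ and $G=1$. By~\cite{HST10,HST13}, the monoid is aperiodic,
the images of its idempotents are the intervals $[a,b]_L$ in left order,
and two idempotents are conjugate exactly when these intervals have the
same type $ba^{-1}$. We recover the $|W|$ simple modules, as the tops of
the modules $T_w$. By comparison with their theorem, cutting classes
correspond to cutting points, and Corollary~\ref{cor.dim} becomes
M\"obius inversion on the cutting poset.
\end{example}

\begin{example}
Take $W=\mathfrak S_3$ and $G=1$, with all three reflections in $R$.
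Every cone is a retract. The whole space, the chambers, and the three
classes of half-spaces give five simple modules of dimension $1$.

There remain two classes of cones $C$ with two chambers. For these,
$\Gamma_C=W$ and $|H_C|=2$. The only cutting class with $D\not\sim C$ is
$\{1\}\times W$, for $D=V$, and $H_C$ acts on $Z(C,V)$ by the sign. So
each class gives two simple modules, of dimensions $3$ and $2$.
\end{example}

We close with the limits of Theorem~\ref{thm.main}. It depends on the
characteristic: in the last example, the sum of the basis vectors of the
$3$-dimensional module spans a submodule in characteristic $2$. We have
not determined whether a cutting class can actually contain a fold; the
proof covers both possibilities. Finally, the toggles need both foldings
along each hyperplane, so one-sided monoids such as
$\langle\pi_0,\dots,\pi_n\rangle$ are not covered. For the simple
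modules of the related pro-$p$-Iwahori Hecke algebras, see
Abe~\cite{Abe}.

\end{document}
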